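\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Maximal zero-sum free sequences]{A short proof of property B for primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
MSC-Index: 11B50, 11B75, 05D05

\section{Introduction and Results}

This note concerns the inverse zero-sum problem studied by Bhowmik,
Halupczok and Schlage-Puchta in \cite{BHS}. For a multiset $A$ in a finite
abelian group, write $\sigma(A)$ for the sum of its elements. A
\emph{zero-sum} is a non-empty multiset with sum $0$. It is \emph{minimal}
if no proper subset is a zero-sum, and a multiset containing no zero-sum
is \emph{zero-sum free}. Kruswijk and Olson (see \cite{EB,Ol}) showed that
the largest zero-sum free multisets in $\Z_n^2$, where $\Z_n=\Z/n\Z$, have
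$2n-2$ elements. Following Gao and Geroldinger \cite{GG}, one says that
$n$ has \emph{property B} if each minimal zero-sum of cardinality $2n-1$
in $\Z_n^2$ contains $n-1$ equal elements.

Throughout, $p$ denotes a prime. Let $A\subseteq\Z_p^2$ be a multiset with
$|A|=2p-2$, and let $m_1\geq m_2\geq m_3$ be its three highest
multiplicities. The main theorem of \cite{BHS} finds a zero-sum in $A$
whenever $m_1\leq p-3$ and one of the following holds:
\begin{enumerate}
\item $m_1=p-3$;
\item $p>N$ and $p-m_1<cp$, for certain absolute constants $N,c>0$;
\item $m_2\geq 2p/3$;
\item $m_1+m_2+m_3\geq 2p-5$.
\end{enumerate}
Its proof rests on addition theorems, long case distinctions and computer
calculations. Reiher \cite[Theorem~10.2]{Re} later established property B
for all primes, which makes these four conditions unnecessary. Our aim is
a short proof of his theorem.

\begin{Theo}
\label{thm:B}
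Every minimal zero-sum $S\subseteq\Z_p^2$ with $|S|=2p-1$ contains $p-1$
equal elements.
\end{Theo}

\begin{Cor}
\label{cor:free}
Every multiset $A\subseteq\Z_p^2$ with $|A|=2p-2$ and $m_1\leq p-3$
contains a zero-sum.
\end{Cor}

The corollary contains all four parts of \cite[Theorem~1]{BHS}. It also
contains \cite[Theorem~2]{BHS}, read with the hypothesis $m_1\leq p-3$
which is used in its proof. We do not treat composite moduli; for these
see \cite{GGG}, and see \cite[Chapter~4]{GGZ} for an account of all groups
of rank two.

The closest earlier work is Reiher's proof, which takes some twenty-five
pages. We share its starting point, namely that the subset sums of a few
elements of $S$ are zeros of a polynomial of small degree. In particular,
the fourteen proper non-empty subset sums of four elements already occur
in the proof of \cite[Proposition~10.1]{Re}. The degree bound behind this
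is a form of the group algebra argument of Olson \cite{Ol}. (Our
references to \cite{Re} follow Liu \cite{Liu}; we have not been able to
compare our argument in detail with the texts of \cite{Re} and
\cite{GGZ}.)

What we believe to be new is the way these polynomials are used. We fix a
repeated element $u$ and only consider quadruples of the form $u,u,v,w$.
In suitable coordinates each of them gives one equation
$s_v+s_w=2r_vr_w$. A double counting identity allows us to sum these
equations over $w$, and the multiplicity of $v$ can be read off from the
result. Thus no configurations of points have to be classified, and
multisets with few distinct elements need no separate treatment. The proof
uses no result from the literature and no computer.

Section~\ref{sect:aux} introduces the polynomials. In
Section~\ref{sect:repeated} we derive the sum identities
(Lemma~\ref{Lem:sums}) and the equation for quadruples
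(Lemma~\ref{Lem:pair}), independently of each other.
Section~\ref{sect:largest} combines the two.

\section{Auxiliary results}
\label{sect:aux}

Fix a minimal zero-sum $S\subseteq\Z_p^2$ with $|S|=2p-1$. When we form
subsets of $S$ or sum over them, different copies of a point count as
different elements. For non-empty $K\subseteq S$ define
$f_K:\Z_p^2\to\Z_p$ by
\[
f_K(z)=\sum_{\substack{I\subseteq S\setminus K\\ z+\sigma(I)=0}}(-1)^{|I|}.
\]
For a function $f$ on $\Z_p^2$ and $a\in\Z_p^2$, put
$\nabla_af(z)=f(z)-f(z+a)$.

\begin{Lem}
\label{Lem:poly}
Let $K\subseteq S$ be non-empty.
\begin{enumerate}
\item $f_K$ is given by a polynomial of degree at most $|K|-1$. If
$|K|\geq 2$ and $a\in K$, then $\nabla_af_K=f_{K\setminus\{a\}}$.
\item We have $f_K(0)=1$ and $f_K(\sigma(K))=(-1)^{|K|-1}$, while
$f_K(\sigma(L))=0$ for $\emptyset\neq L\subsetneq K$.
\item For all $z\in\Z_p^2$ we have
\[
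f_K(z)\cdot z=\sum_{a\in S\setminus K}f_{K\cup\{a\}}(z+a)\cdot a.
\]
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The indicator function of $\{0\}$ is
$\delta(x,y)=(1-x^{p-1})(1-y^{p-1})$, and
$f_K=\big(\prod_{a\in S\setminus K}\nabla_a\big)\delta$. This gives the
second claim. The first follows because $\delta$ has degree $2p-2$, and
each of the $2p-1-|K|$ operators lowers the degree.

(2) Let $L\subseteq K$. By the minimality of $S$, a set
$I\subseteq S\setminus K$ satisfies $\sigma(L)+\sigma(I)=0$ exactly when
$L\cup I$ is empty or equal to $S$.

(3) Multiply the summand of $f_K(z)$ belonging to $I$ by
$z=-\sum_{a\in I}a$. The element $a$ then receives the coefficient
$\sum(-1)^{|I|-1}$, taken over those $I$ which contain $a$. Removing $a$
from $I$ identifies this coefficient with $f_{K\cup\{a\}}(z+a)$.
\end{proof}

We only need the case $|K|\leq 4$. If $|K|=1$, then $f_K$ is the constant
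$1$. If $K=\{a,b\}$, then
\begin{equation}
\label{eq:lambda}
f_{\{a,b\}}=1-\lambda_{a,b},\quad\text{where $\lambda_{a,b}$ is a linear
form with }\lambda_{a,b}(a)=\lambda_{a,b}(b)=1.
\end{equation}
From this we recover a result of Gao and Geroldinger (see
\cite[Section~2]{BHS}).

\begin{Lem}
\label{Lem:indep}
Any two elements of $S$ are equal or linearly independent. If $p\geq 3$,
some point occurs in $S$ at least twice.
\end{Lem}
\begin{proof}
Linearly dependent vectors on which a linear form takes the value $1$ are
equal, so the first claim follows from (\ref{eq:lambda}). For the second,
note that $\Z_p^2$ is covered by $p+1<2p-1$ lines through $0$.
\end{proof}

\section{A repeated element of a minimal zero-sum in $\Z_p^2$}
\label{sect:repeated}

In this section $p\geq 5$, and $u$ is a point occurring at least twice in
$S$. As first coordinate on $\Z_p^2$ we take $\lambda_{u,u}$, and as
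second coordinate any non-zero linear form vanishing at $u$. Writing
$z=(x_z,y_z)$, we then have
\[
u=(1,0),\qquad f_{\{u,u\}}(z)=1-x_z.
\]
Let $T$ be obtained from $S$ by deleting all copies of $u$. By
Lemma~\ref{Lem:indep} each $v\in T$ has $y_v\neq 0$, so we may set
\[
r_v=\frac{x_v-1}{y_v},\qquad s_v=\frac{x_v(x_v-1)}{y_v^2}.
\]

\begin{Lem}
\label{Lem:sums}
We have
\[
\sum_{w\in T}y_w=0,\qquad \sum_{w\in T}y_wr_w=1,\qquad
\sum_{w\in T}y_ws_w=0.
\]
\end{Lem}
\begin{proof}
The first equation holds because $\sigma(S)=0$. Next, apply
Lemma~\ref{Lem:poly}~(3) with $z=(0,1)$ and with $K$ consisting of one
copy of $u$. By (\ref{eq:lambda}) it reads
\[
(0,1)=-\sum_{a\in S\setminus K}\lambda_{u,a}(z)\cdot a.
\]
The remaining copies of $u$ contribute nothing, as
$\lambda_{u,u}(z)=x_z=0$. For $w\in T$, applying $\lambda_{u,w}$ to
$w=x_wu+y_wz$ gives $1=x_w+y_w\lambda_{u,w}(z)$, that is,
$-\lambda_{u,w}(z)=r_w$. Hence
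\[
(0,1)=\sum_{w\in T}r_w\cdot(x_w,y_w)=\sum_{w\in T}(y_ws_w,\,y_wr_w).
\qedhere
\]
\end{proof}

\begin{Lem}
\label{Lem:pair}
If $v,w\in T$ and $y_v\neq y_w$, then $s_v+s_w=2r_vr_w$.
\end{Lem}
\begin{proof}
Let $K=\{a_1,a_2,a_3,a_4\}=\{u,u,v,w\}$. Since $f_K$ has degree at most
$3$ and $p\geq 5$, we can write
\begin{equation}
\label{eq:taylor}
f_K\big(\tfrac12\sigma(K)+z\big)=-\tfrac16\phi(z,z,z)+q(z)+\ell(z)+e,
\end{equation}
with a symmetric trilinear form $\phi$, a quadratic form $q$, a linear
form $\ell$ and a constant $e$. For all $a,b,c\in\Z_p^2$, the function
$\nabla_a\nabla_b\nabla_cf_K$ is the constant $\phi(a,b,c)$. By
Lemma~\ref{Lem:poly}~(1), applying the operators belonging to three
elements of $K$ to $f_K$ gives $1$, and
$\nabla_v\nabla_wf_K(z)=1-x_z$. Therefore
\begin{equation}
\label{eq:phi}
\phi(u,u,v)=\phi(u,u,w)=1,\qquad
\phi(a,v,w)=x_a\quad\text{for all }a\in\Z_p^2.
\end{equation}

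Now put $z=\frac12\sum_j\epsilon_ja_j$ in (\ref{eq:taylor}), multiply by
$\epsilon_i$, and sum over all $16$ choices of signs $\epsilon_j=\pm1$. On
the left, $f_K$ is evaluated at the subset sums of $K$, so we get $-2$ by
Lemma~\ref{Lem:poly}~(2). On the right, only terms of even degree in every
$\epsilon_j$ survive. Thus
\begin{align*}
-2&=-\tfrac13\phi(a_i,a_i,a_i)-\sum_{j\neq i}\phi(a_i,a_j,a_j)+8\ell(a_i)\\
&=\tfrac23\phi(a_i,a_i,a_i)-\sum_{j=1}^4\phi(a_i,a_j,a_j)+8\ell(a_i).
\end{align*}
In other words, the linear form
$\mu(z)=\frac32\sum_{j=1}^4\phi(z,a_j,a_j)-12\ell(z)$ satisfies
\begin{equation}
\label{eq:mu}
\mu(a)=\phi(a,a,a)+3\qquad\text{for }a=u,v,w.
\end{equation}

It remains to write out what the linearity of $\mu$ means. By
Lemma~\ref{Lem:indep} we have $u=\beta v+\gamma w$ with
$\beta\gamma\neq0$, that is,
\[
\beta x_v+\gamma x_w=1,\qquad \beta y_v+\gamma y_w=0.
\]
As $y_v\neq y_w$, the second equation shows that $\beta+\gamma\neq0$. From
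(\ref{eq:phi}) we get $\phi(u,u,u)=\beta+\gamma$ and
\[
1=\phi(u,u,v)=\beta\phi(u,v,v)+\gamma
=\beta^2\phi(v,v,v)+\beta\gamma x_v+\gamma.
\]
So $\beta\phi(v,v,v)=\frac{1-\gamma}{\beta}-\gamma x_v$, and by symmetry
$\gamma\phi(w,w,w)=\frac{1-\beta}{\gamma}-\beta x_w$. Now (\ref{eq:mu})
gives
\begin{align*}
0&=\beta\mu(v)+\gamma\mu(w)-\mu(u)\\
&=\frac{1-\gamma}{\beta}+\frac{1-\beta}{\gamma}-\gamma x_v-\beta x_w
+2(\beta+\gamma)-3\\
&=(\beta+\gamma)\Big(\frac{1-\beta-\gamma}{\beta\gamma}-(x_v+x_w-2)\Big),
\end{align*}
where in the last step we replaced $3$ by $2+\beta x_v+\gamma x_w$. Hence
\[
\beta\gamma(x_v+x_w-2)=1-\beta-\gamma
=(\beta x_v+\gamma x_w)\big(\beta(x_v-1)+\gamma(x_w-1)\big),
\]
which rearranges to
\[
\beta^2x_v(x_v-1)+\gamma^2x_w(x_w-1)+2\beta\gamma(x_v-1)(x_w-1)=0.
\]
Since $(\beta,\gamma)$ is a non-zero multiple of $(1/y_v,-1/y_w)$, this is
the asserted equation.
\end{proof}

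\section{The largest multiplicity of a minimal zero-sum in $\Z_p^2$}
\label{sect:largest}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The case $p=2$ is trivial, and the case $p=3$ is contained in
Lemma~\ref{Lem:indep}. Let $p\geq5$, and keep the notation of
Section~\ref{sect:repeated}. Since $(2p-1)u\neq0$, we have $0<|T|<2p$.
Partition $T$ into non-empty \emph{rows} according to the second
coordinate.

If there is only one row, then $\sum_{w\in T}y_w=0$ forces $|T|=p$, and
$u$ has multiplicity $p-1$.

So let there be at least two rows. Suppose that one row contains points
$v\neq v'$, and another one contains points $w\neq w'$. The alternating
sum of the four equations which Lemma~\ref{Lem:pair} gives for these
points is
\[
0=2(r_v-r_{v'})(r_w-r_{w'}).
\]
This is impossible, because different points of a row have different
values of $r$. Hence some row consists of copies of a single point $v$,
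say $m$ of them.

We evaluate the sum
\[
\sum_{w\in T}y_w(s_v+s_w-2r_vr_w)
\]
in two ways. By Lemma~\ref{Lem:sums} it equals $-2r_v$. By
Lemma~\ref{Lem:pair} only the copies of $v$ contribute to it, and each of
them contributes $2y_v(s_v-r_v^2)=2r_v$. Thus
\[
(m+1)r_v=0\quad\text{in }\Z_p.
\]
If $r_v\neq0$, then $p$ divides $m+1$, and $S$ contains $p-1$ copies of
$v$.

If $r_v=0$, then $x_v=1$ and $s_v=0$, so Lemma~\ref{Lem:pair} gives
$s_w=0$ for all $w$ in the other rows. Consequently every element of $S$
has first coordinate $0$ or $1$. Since $\sigma(S)=0$ and $x_u=1$, exactly
$p$ elements have first coordinate $1$. The other $p-1$ lie on a line
through $0$, and so they are equal by Lemma~\ref{Lem:indep}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Suppose that $A$ is zero-sum free, and let $S$ arise from $A$ by adjoining
the element $-\sigma(A)$. If a proper subset of $S$ were a zero-sum, its
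complement would be one as well, and one of the two would lie in $A$.
Hence $S$ is a minimal zero-sum of cardinality $2p-1$. By
Theorem~\ref{thm:B} it contains $p-1$ equal elements. At least $p-2$ of
them belong to $A$, contrary to $m_1\leq p-3$.
\end{proof}

\end{document}
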